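# Which pattern classes have algebraic generating functions? A dichotomy for rectangulations and undecidability for permutations

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A *rectangulation* of size n is a tiling of a rectangle by n rectangles, no four meeting at a point, taken up to strong equivalence. It has n−1 maximal interior *segments*. A *neighbour* of a segment is a segment that ends on it. A *cut* is a segment with both ends on the boundary. Merino and Mütze [MM] studied eight patterns.

- P₁ and P₂ are the *windmills*: four segments, each ending on the next, clockwise (P₁) or counterclockwise (P₂). Avoiding both is equivalent to being guillotine [ABP].
- P₃ and P₅ consist of a vertical segment with a left neighbour lower (P₃) or higher (P₅) than a right neighbour. P₄ and P₆ are the horizontal analogues. Such a segment is *two-sided*.
- P₇ is a rectangle, possibly subdivided, whose left side lies on a segment with a left neighbour and whose right side lies on a segment with a right neighbour. P₈ is its rotation.

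A *pattern* is one of these or any connected configuration of segments, as defined by Asinowski and Polley [AP]. An occurrence of a connected pattern is an injection preserving orientations, contacts and the order of neighbours. Av(L) is the class avoiding all patterns in L. It is *finitely based* if L is finite.

### Previous results

Asinowski and Banderier [AB] proved algebraicity for ten subclasses of Av(P₁,…,P₄), and for the *vortices* 𝒱 = Av(P₁,P₃,…,P₈). They asked which patterns lead to algebraic, D-finite or D-algebraic generating functions, and they asked about exponential growth. The first question is also a stated goal of [AP]. The class of all rectangulations has growth rate 27/2 and is not D-finite [FNS]. Forbidding any connected pattern lowers this growth rate [Sa].

For classical permutation patterns, Garrabrant and Pak [GP] proved that some finitely based class is not D-finite, and Zinn-Justin [ZJ] gave explicit examples. Vatter asked whether Wilf-equivalence is decidable. Garrabrant and Pak proved that its analogue modulo 2 is undecidable for finite sets of patterns.

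### New results

Call S ⊆ {P₁,…,P₈} *tame* if it contains P₁, P₂, at least one of P₃ and P₅, and at least one of P₄ and P₆.

**Theorem 1.**

(a) If S is tame, then Av(S∪L) has an ℕ-algebraic generating function for every finite set L of patterns. A defining system can be computed from L.

(b) If S is not tame, then from a Turing machine M one can compute a finite L such that the generating function of Av(S∪L) is algebraic if M halts, and is not D-algebraic otherwise.

Thus in 36 of the 256 Merino–Mütze classes, every finitely based subclass is algebraic. In the other 220, algebraicity, D-finiteness and D-algebraicity of finitely based subclasses are all undecidable.

The *growth rate* of a class with aₙ members of size n is limsup aₙ^{1/n}. Put γ = (3+√5)/2.

**Theorem 2.** Let λ ∈ [γ,3) be the limsup of a computable sequence of rationals. From M one can compute a finitely based subclass of 𝒱 that has a rational generating function if M halts, and has growth rate λ otherwise.

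Since aₙ is always computable, this characterises the growth rates of finitely based classes in [γ,3). Some of these λ are not *limit computable*, meaning that they are not limits of computable sequences of rationals [ZW]. So growth rates can be transcendental and even uncomputable, and lim aₙ^{1/n} need not exist.

**Theorem 3.** From M one can compute two finite sets B₊ and B₋ of classical permutation patterns with the following properties. If M does not halt, then Av(B₊) and Av(B₋) have the same generating function, and it is D-finite. If M halts, their generating functions differ, and neither is D-algebraic.

Hence Wilf-equivalence, P-recursiveness and D-algebraicity are undecidable for finitely based permutation classes. I recall that Garrabrant and Pak announced a class that is not D-algebraic, and I claim no priority for the mere existence of one.

Theorem 1(a) uses the standard composition method of logic; compare [BHV]. Letting a machine control the density of free choices is an idea of Hochman and Meyerovitch [HM]. Theorem 3 uses permutations as labels, as in [GP], and a parity twist in the spirit of [CFI]. Our pattern sets are very large. In particular, we do not settle the nature of the series for Av(P₁,P₂), left open in [ACFF].

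## 2. Preliminaries

A *positive condition* is a formula built with ∃, ∧ and ∨ from the following atoms:

- x = y and x ≠ y;
- the left (right, upper, lower) end of x lies on y;
- x precedes y among the neighbours of z.

We require that its witnesses be connected through the contact atoms.

**Lemma 4.** Forbidding a positive condition is equivalent to avoiding a computable finite set of connected patterns.

*Proof.* If the condition has r variables, take all patterns with at most r segments that satisfy it. Occurrences preserve the atoms, and any set of witnesses forms such a pattern. ∎

A rectangulation is *centred* if there is a point o inside a tile such that the horizontal line through o crosses every vertical segment, and the vertical line through o crosses every horizontal segment.

**Lemma 5.** A rectangulation avoids P₃,…,P₈ if and only if it is centred.

*Proof.* In a centred rectangulation, all neighbours of a segment lie on the side facing o. This excludes P₃,…,P₈.

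Conversely, suppose these patterns are avoided. Call a pair (h,h′) of horizontal segments *bad* if h has a lower neighbour, h′ has an upper neighbour, and h is not higher than h′. Define bad vertical pairs analogously.

The open projections of a bad pair onto the parallel axis are disjoint. Otherwise a generic perpendicular line crosses both. Along it we find, say, a segment with a lower neighbour, then zero or more segments without neighbours, then a segment with an upper neighbour. The tiles between them form a rectangle, which gives P₈.

Take a bad horizontal pair (h,h′) with least height difference. Their facing ends lie on verticals u and u′, which form a bad pair. So u lies entirely below u′. The upper end of u and the lower end of u′ then lie on a bad horizontal pair with smaller height difference, a contradiction.

So there are no bad pairs. Two verticals with disjoint open projections would produce one. Hence these projections meet pairwise, and therefore share an interval. The same holds for the horizontals. ∎

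In a centred rectangulation, let F₀, F₁, F₂, F₃ be the *families* of segments north, east, south and west of o. Order each family outwards, and take indices modulo 4. The *head* of a segment is its clockwise end, and the *tail* is its other end.

In the quadrant shared by Fᵢ and Fᵢ₊₁, one of the two innermost segments ends on the other. Record that segment, remove it from the quadrant, and repeat. This gives a shuffle of Fᵢ and Fᵢ₊₁, the *corner word*. In this quadrant, each segment ends on the first later segment of the other family, or on the boundary if there is none.

Conversely, any four shuffles define a centred rectangulation: draw the jth segment of each family at distance j from o and apply this rule. If a family contains a cut, its outermost member is a cut that bounds an undivided strip.

## 3. Proof of Theorem 1(a)

Choose a ∈ {3,5} and b ∈ {4,6} with P_a, P_b ∈ S. In Av(P₁,P₂,P_a,P_b), the interleaving of the neighbours on the two sides of a segment is forced. So two members A and B can be glued side by side in exactly one way, written A|B. Every member with a vertical cut is uniquely A|B, where A has no vertical cut. The same holds for horizontal cuts.

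View a rectangulation as a structure on its segments and its four sides, with the relations of Section 2 and with the sides as constants. Avoiding S∪L is a first-order property, and so is having a cut in a given direction. Let r bound the quantifier ranks. The *type* of a rectangulation is the set of sentences of rank at most r that it satisfies. There are finitely many types.

Gluing identifies some constants of A and B. All relations of A|B are then quantifier-free definable in the disjoint union. Winning Ehrenfeucht–Fraïssé strategies on the two parts therefore combine, so the types of A and B determine the type of A|B.

Consequently, the series X_τ counting the members of type τ satisfy a system

X_τ = t·[τ is the type of a single tile] + Σ X_σ X_σ′,

where the sum is over the admissible gluings that produce τ. We compute the system by gluing representatives until no new type appears. The required series is a sum of some of the X_τ. ∎

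This proof allows any first-order constraint. It also shows that **the series is rational when S contains all eight patterns**. Indeed, every member of Av(P₁,…,P₈) of size at least 2 has an undivided strip along some side. Removing the first such strip, in a fixed order of the sides, gives a linear system for the types.

## 4. Tools for the non-tame cases

### 4.1 An obstruction to D-algebraicity

**Lemma 6.** Let F = Σaₙtⁿ be D-algebraic, with a computable sequence of nonnegative integer coefficients and radius of convergence 0 < ρ < ∞. Then ρ is limit computable.

*Proof.* By linear algebra, F satisfies an equation P(t,F,…,F^{(d)}) = 0 over ℚ. Choose d minimal, and then the degree in the last variable minimal. The derivative Q of P in that variable does not vanish identically along F. Away from its isolated zeros, Y = (F,…,F^{(d)}) solves a rational differential system with denominator Q.

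Fix a rational t₀ ∈ (0,ρ) that is not such a zero. The vector Y(t₀) is computable. Given a rational polygonal path from t₀ in ℂ, it is semidecidable whether the solution continues along it with Q ≠ 0. If it does, its final value is computable [GZB].

Given rationals t₀ < r < r′, ask the halting oracle whether there is such a path inside |t| < r′ that ends in the real interval (r,r′).

- If there is none, then ρ < r′.
- Otherwise, find one and compute an integer B exceeding the modulus of the final value of F. Ask whether Σaₙrⁿ ≤ B. If so, then ρ ≥ r. If not, then ρ < r′, because otherwise the final value would be at least F(r).

In every case we learn that ρ ≥ r or that ρ < r′. Repeated trisection computes ρ with the halting oracle. Shoenfield's limit lemma finishes the proof. ∎

### 4.2 A queue machine

Let Σ be a finite alphabet with subsets Σ₊ and Σ_on, and let z₁ ∈ Σ₊. For a word z, let ẑ be z with a symbol ∗ inserted before each letter of Σ₊. A partial map f: Σ×(Σ∪{∗}) → Σ∖{z₁} defines a finite or infinite word by

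z_j = f(z_{j−1}, ẑ_j) for j ≥ 2.

This is a valid recursion because z₁ ∈ Σ₊. Let N(m) count the letters of Σ_on among z₁,…,z_m.

**Lemma 7.** Let θ = limsup θ_j, where (θ_j) is a computable sequence of rationals in [0,1]. From M one can compute these data so that z is finite exactly when M halts. If z is infinite, then limsup N(m)/m = θ, and only O(√m) of z₁,…,z_m lie in Σ₊.

*Proof.* The recursion describes a queue machine whose finite control is stored in z_{j−1}. It pops ẑ_j and pushes z_j, possibly preceded by a blank ∗.

Such a machine simulates a Turing machine in the usual way. The queue holds the visited tape, and each sweep through the queue performs one step. A blank is inserted when a new cell is needed, at most once per sweep. Hence m steps include O(√m) insertions. Let Σ_on consist of the letters that carry a marked cell.

We simulate a machine whose jth stage is as follows.

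1. Run M for j steps, and stop if M has halted. Otherwise compute θ_j.
2. If s cells have been visited, extend the visited tape to ℓ = s² cells.
3. Staying within these cells, mark ⌊θ_jℓ⌋ of them, count to 2^ℓ, and erase the marks.

In each sweep of stage j, the proportion of marked letters is at most θ_j+o(1). During the counting it equals θ_j+o(1). Everything before the counting takes 2^{O(s)} steps, since no configuration repeats during the work in space s, and extension and marking take polynomial time. So the counting dominates, and the limsup is θ. ∎

### 4.3 Writing the run on tapes

A *tape* is a word over {O,H,T} whose letters label the gaps between consecutive members of a sequence of segments. Its *head-runs* are the maximal groups of segments joined by H gaps. Its *tail-runs* are defined likewise using T.

We use k tapes, indexed modulo k, where k is 2 or 4. A segment in the jth tail-run of tape i *faces* the first segment in the jth head-run of tape i−1.

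Given λ as in Theorem 2, fix a rational q with log₂λ < q < log₂3. Apply Lemma 7 with θ = (log₂λ)/q.

Take K large, with K/3 and qK integers. Put w = 2K/3 and r = ⌊√K⌋. Consider the words with K/3 copies of each letter that begin with OʳT, end with T, and contain no other factor Oʳ. There are 3^{K−o(K)} of them, because a random arrangement of the unprescribed letters contains Oʳ with probability at most K·3^{−r}.

We can therefore assign disjoint sets of these words, called *codewords*, to the letters. Each letter of Σ_on receives 2^{qK} codewords. Every other letter receives one, and so does an extra letter Ω. In a concatenation of codewords and letters T, codewords occur only at their intended positions.

A *block* for a letter a is a codeword of a, with one exception: on tape k−1 it is preceded by T^w when a ∈ Σ₊. A *piece* is either a codeword, whose value is its letter, or T^w, whose value is ∗. So if the blocks of tape k−1 spell z, its pieces spell ẑ.

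Two words are *compatible* if one is a prefix of the other. We impose the following rule.

> **(★)** Suppose a codeword of a ∈ Σ ends at a segment s of tape i, and a piece of value b begins at the segment that s faces. Then the rest of tape i is compatible with a block for f(a,b) if i = 0, and with a block for b if i ≠ 0. If there is no such block, the situation is forbidden.

**Lemma 8.** Infinite tapes whose blocks spell z satisfy (★). Conversely, suppose (★) holds and all tapes begin with blocks for z₁,…,z_m, where m ≥ 1. Then z_{m+1} is defined. Moreover, either all tapes continue with a block for it, or some tape has fewer than K+w further letters.

*Proof.* Each block has w letters other than T. Each piece has w letters other than H, and does not end in H. Hence the segment after m blocks of tape i faces the segment after m pieces of tape i−1.

For i = 0, the piece beginning there has value ẑ_{m+1}, so (★) prescribes z_{m+1}. For i = 1,…,k−1 in turn, (★) copies that letter. In tapes that spell z, the rule applies nowhere else. ∎

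## 5. Vortices: proof of Theorem 2

### 5.1 The class

In a centred rectangulation, write h(s) and τ(s) for the segments containing the head and the tail of s, when they exist. Both maps are weakly increasing on each family, and τ(h(s)) > s whenever it is defined. A windmill has one segment in each family. It is P₁ if it is a cycle of h, and P₂ if it is a cycle of τ.

Two parallel segments are *twins* if they end on the same two segments. Within 𝒱 we first impose two rules.

- **(V1)** There are no twins, and no segment has more than D = 2K+2 neighbours.
- **(V2)** The interior of every windmill is a single tile.

Both rules forbid positive conditions. For (V2), forbid a neighbour between two corners of a windmill.

Call a member with a windmill a *whirl*. By (V2), its windmill consists of the four innermost segments. So a whirl determines its corner words. The word for Fᵢ and Fᵢ₊₁ has the form B₁A₁B₂A₂⋯, where the A_j are nonempty runs from Fᵢ and the B_j are nonempty runs from Fᵢ₊₁.

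Let s, s′ be consecutive in Fᵢ, and suppose h(s) and τ(s) both exist. Since there are no twins, exactly one line of the following table holds.

| Gap | At the head | At the tail |
|---|---|---|
| O | τ(h(s)) = s′ | h(τ(s)) = s′ |
| H | h(s′) = h(s) | h(τ(s)) = s′ |
| T | τ(h(s)) = s′ | τ(s′) = τ(s) |

These gaps form an initial interval of the gaps of Fᵢ, and they define tape i. The form of the corner words shows that the segment faced by s is τ(s).

Conversely, each line of the table forces s′ to be the successor of s, because a segment between them would be a twin of s. Every segment on a tape has a neighbour, whose side identifies the segment's family. So "tape i has a given factor beginning at s" is a positive condition.

We may therefore impose a third rule, by forbidding the finitely many minimal incompatible continuations.

- **(V3)** Each tape, read from the windmill, is compatible with a block for z₁, and (★) holds with k = 4.

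Let 𝒞 be the resulting class. By Lemma 4, it has a computable finite basis.

### 5.2 Members without a windmill

By Section 3, these have a rational generating function. We show that their growth rate is at most γ.

Each is built by adding strips along the four sides. It is thus described by a word in four letters, where letters for opposite sides commute. Write this word as uv, where v is the shortest suffix containing all four letters, or the whole word if there is no such suffix.

Every segment of u has both ends on segments. Since there are no twins, a factor of u made of parallel strips cannot repeat a letter. So u is a sequence of alternately horizontal and vertical groups, each with generating function 2t+t². This gives growth rate 1+√2 < γ.

After its first letter, v uses at most three letters. Up to commutation, words in three given letters are counted by 1/(1−3t+t²), whose growth rate is γ.

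### 5.3 Every whirl has a short family

Take a whirl in 𝒞. Let m ≥ 0 be maximal such that all its tapes begin with blocks for z₁,…,z_m. Let e be the number of these letters in Σ₊.

**Claim.** Some family has at most Km+O(e+1) segments.

By (V3) and Lemma 8, some tape ends fewer than K+w letters after its m blocks. Let s be its last segment. If s is the last member of its family, we are done.

Otherwise, s has an end on the boundary. It then lies in the last run of a corner word, and that run has index at most wm+O(e+1). The other family at this corner has at most wm+O(e+1) runs. Each of them ends on a segment, so has at most D members. The first wm runs contain at most Km+we segments. This proves the claim.

### 5.4 If M halts

Now m is bounded, so every whirl has a family of bounded size. Partition the whirls by the first family within that bound, and by its size b.

Use two copies of this family, one for each of its corners. The four corner words now link five letters along a path. They can be merged into one word, uniquely up to commuting letters that are not adjacent on the path. The lexicographically least merges form a regular language [AK].

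Each copied letter occurs exactly b times, so the identification of the two copies is first-order definable. So are all contacts and orders of neighbours. First-order conditions on words define regular languages. Each part of the partition is therefore counted by a regular language, up to a fixed shift in length. Hence 𝒞 has a rational generating function.

### 5.5 If M does not halt

**Upper bound.** Consider whirls of size n with a given m. Then 4Km ≤ n and e = O(√n). There are 2^{4qK·N(m)} choices for the first m blocks of the four tapes. They determine the first wm runs of each family in each corner word, and these runs contain Km−O(√n) segments of that family.

By the claim, one family has only O(√n) remaining segments. Its two corner words have 2^{o(n)} completions. For the other two corners, use

$$\sum_{a,b,c}\binom{a+b}{b}\binom{b+c}{b}t^{a+b+c}=\frac1{1-3t+t^2}.$$

The number of whirls of size n is therefore at most

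$$2^{o(n)}\max_{4Km\le n}2^{4qK\,N(m)}\gamma^{\,n-4Km}\le(\lambda+o(1))^n,$$

since 2^{qθ} = λ ≥ γ.

**Lower bound.** Choose four infinite tapes that spell z. Define infinite corner words B₁A₁B₂A₂⋯ from their tail-runs and head-runs. This configuration satisfies (V3). Its runs have at most K+1 members, and it has no twins within a family.

We show that τ⁴(s) < s for every s ∈ F₃ except the innermost. Let κ_j be the segment at which the jth codeword of tape 3 begins. If s ≤ κ₁, then τ⁴(s) is innermost. If κ_j < s ≤ κ_{j+1}, then τ⁴(s) ≤ τ⁴(κ_{j+1}). The latter is the beginning of piece j+1 of tape 3. This is at most κ_j, because the tape begins with T^w.

Now suppose that segments sᵢ ∈ Fᵢ touch cyclically. Either kind of contact gives τ(sᵢ₊₁) ≥ sᵢ, so τ⁴(s₃) ≥ s₃. Hence s₃ is innermost, and then so are s₂, s₁ and s₀. The only such cycle is therefore the central windmill. This excludes P₁, further windmills, and twins in opposite families.

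Keep only the first Km segments of each family. This creates no new contacts, so it gives a member of 𝒞 of size 4Km+1. Its tapes retain their first m−O(√m) blocks. We obtain at least 2^{4qK(N(m)−O(√m))} distinct members, so the growth rate is at least λ. This proves Theorem 2. ∎

Choose λ not limit computable and apply Lemma 6. This proves Theorem 1(b) when P₂ ∉ S, and, by reflection, when P₁ ∉ S.

## 6. The remaining cases of Theorem 1(b)

By rotation, it remains to construct subclasses of Av(P₁,P₂,P₄,P₆,P₇,P₈). Keep λ not limit computable. First require that every two-sided vertical segment be a cut. Members with no such segment have a rational generating function, and no later rule will affect them.

### 6.1 Nests

Let c be a two-sided cut. No vertical to its left has a left neighbour. Otherwise, take a rightmost such vertical. The horizontals or sides containing its ends reach c, which gives P₇. So every horizontal to the left of c ends on c.

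Delete the segments to the right of c and apply Lemma 5. The verticals to the left of c are crossed by one horizontal line. List them outwards as v₁,…,v_p, and let v_{p+1} be the boundary.

Let a₀ count the horizontals ending on v₁. Let α_j and β_j count those that end on v_{j+1} and pass above and below v_j respectively. By the corner words, the left parts correspond bijectively to arbitrary lists of nonnegative integers

a₀, (α₁,β₁), …, (α_p,β_p).

Call such a part a *nest*. The right part is a reflected nest. Conversely, any two nests that contain horizontals, with any shuffle along c, give a member of our class.

Write these lists in unary. All relations within a nest are then first-order definable on the resulting word. So the nests satisfying a first-order condition have a rational series g(t,x), where x marks horizontals. For two such sets of nests, the glued pairs are counted by

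$$[y^0]\;g_1(t,1+y)\,g_2(t,1+y^{-1}),\tag{1}$$

because the constant term of (1+y)ᵃ(1+y⁻¹)ᵇ counts the shuffles of a and b objects. This is a diagonal of a bivariate rational series, so it is algebraic [St, §6.3].

### 6.2 The rules

Let tape 0 be the left nest and tape 1 the right nest. Heads are upper ends on the left and lower ends on the right. Define gaps by the table of Section 5.1. Membership in a nest is certified by a contact path to c. Let the block for Ω be its codeword followed by O.

Call a member *marked* if both nests satisfy the positive condition "the tape contains a block for z₁ and a block for Ω". The series of unmarked pairs of nests is a difference of two series of the form (1), so it is algebraic.

We impose the following rules on marked members only, by conjoining each forbidden condition with the marking condition. All witnesses are connected through c.

**(N1)** There are no twin verticals, and α_j, β_j ≤ 1 for j < p.

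The inequality α_j ≥ 2 is a positive condition. It says that two horizontals have their outer ends on the same vertical, and that the lower one has a lower neighbour. The case of β_j is symmetric. As before, the table now certifies that two verticals are consecutive.

**(N2)** A vertical at which a block for z₁ begins has no neighbour. A vertical at which a block for Ω ends is a cut.

Thus a₀ = 0, and each tape begins with a block for z₁ and ends with its first block for Ω. A nest is determined by its tape and the number of further cuts outside it.

**(N3)** Along c, the horizontals above the verticals of their nest lie above all the other horizontals. List these upper horizontals upwards as x₁,x₂,… on the left and y₁,y₂,… on the right. They alternate as x₁ < y₁ < x₂ < y₂ < ⋯ until one list ends. The lower horizontals satisfy the same rule after a half-turn.

To express (N3), note that the upper horizontals are exactly those with a lower neighbour. Let v(x) be the vertical containing the outer end of x. Let x⁺ be the horizontal containing the upper end of v(x). Then x⁺ is the successor of x. The initial blocks identify x₁, y₁ and x₂, so we can require x₁ < y₁ < x₂. Forbidding x < y < y⁺ < x⁺ and y < x < x⁺ < y⁺ then forces alternation by induction.

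Facing is now a positive condition wherever (★) needs it. A right vertical whose upper end lies on y⁺ faces v(x), where x < y < x⁺. The lower ends are treated symmetrically.

**(N4)** Rule (★) holds with k = 2, except that tape 0 may always continue with the block for Ω instead.

Suppose both tapes begin with blocks for z₁,…,z_m. Their blocks for Ω come later, so neither remainder is a proper prefix of a block. As in Lemma 8, both continue with z_{m+1}, or both continue with Ω. So both tapes spell z₁⋯z_mΩ for some m. Conversely, all such pairs of tapes satisfy the rules.

A codeword contributes K verticals and 2w horizontals. The marked members are therefore counted by

$$\frac{Z(t)}{(1-t)^2},\qquad Z(t)=\sum_{m:\ z_m\text{ defined}}2^{2qK\,N(m)}\,t^{n_m},\qquad n_m=\tfrac{14}{3}Km+O(\sqrt m).$$

If M halts, Z is a polynomial. Otherwise its radius of convergence is λ^{−3/7}, so it is not D-algebraic by Lemma 6. The unmarked part is algebraic, and D-algebraic Laurent series form a field. This completes the proof of Theorem 1. ∎

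Wilf-equivalence of rectangulation classes is also undecidable. Allow Ω only where f is undefined. Then marked members exist exactly when M halts, so it suffices to compare this class with the one that forbids marking.

## 7. Permutations: proof of Theorem 3

We again link four sequences in a cycle. Permutation classes are closed under deleting arbitrary points, so incomplete computations cannot be forbidden. Instead, we arrange that their total contribution is D-finite.

### 7.1 An undecidable matching problem

Consider finite bipartite digraphs Γ₀,…,Γ₃. Each has a set of *initial* sources and a disjoint set of *final* sinks. Each vertex has a *colour*, and is an *input* or an *output*.

A walk from an initial to a final vertex spells an input word and an output word of colours. We require that these words always be nonempty and have no two consecutive colours equal. A *solution* consists of four such walks, one in each graph, where the output of each is the input of the next, cyclically. Let Λ(t) count solutions by half their total number of vertices.

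**Lemma 9.** From M one can compute such graphs so that Λ = 0 if M does not halt, and Λ is not D-algebraic if M halts.

*Proof.* Let M′ simulate M. If M halts, let M′ then enter a special state exactly at some times T₁ < T₂ < ⋯ with T_{j+1} ≥ 2^{T_j}. Write c₀,c₁,… for the configurations of M′.

A finite nondeterministic transducer can output c₀#, and then output the successor of each configuration that it reads, except the last. It checks that the last is in the special state. Its fixed points are exactly the histories c₀#c₁#⋯c_{T_j}#.

Let Γ₀ be this transducer, with its transitions split into steps that read or write one letter. Let the other three graphs copy nonempty words. Record position parities in the colours, and the step parity in the vertices. The requirements then hold.

The jth history has length between T_j and O(T_j²). So if M halts, Λ has infinitely many nonzero terms, and the ratios of successive exponents tend to infinity. By the Maillet–Ostrowski gap theorem, no such series is D-algebraic; see [LR]. ∎

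### 7.2 A gridded class

In a 6×6 grid, choose four *lines* ℓ₀,…,ℓ₃, alternately rows and columns. The *shared cell* ℓᵢ∩ℓᵢ₊₁ is the output cell of ℓᵢ and the input cell of ℓᵢ₊₁. Each line also has two *private cells*, each alone in its perpendicular row or column. All other cells are empty.

Order the points of a row by height, and those of a column by position. A gridded permutation is specified by the contents of its cells and by one shuffle for each line. The *components* of a cell are the sum-indecomposable summands of its content.

Choose s ≥ 4 large. Assign distinct sum-indecomposable permutations of length s to all triples (v,σ,x), where v is a vertex and σ,x ∈ {±1}. Assign the two parts of Γᵢ to the two private cells of ℓᵢ. A *node* is a component of a private cell that encodes a triple whose vertex belongs to that cell's part.

The *span* of a node is the interval of its line between its first and last points. A node v *follows* a node u if their points occur in the order u^{s−1} v u v^{s−1}.

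We also need two lists of components. Let β(a,n) be the skew sum of increasing permutations of lengths a and n−a.

- 𝒲₁ consists of 1 and the β(a,n) with 1 ≤ a ≤ bₙ, where (b₂,…,b₆) = (1,2,2,2,1).
- 𝒲₀ consists of 1, 321, 4321, 54321 and the β(a,n) with 1 ≤ a ≤ bₙ, where (b₂,…,b₉) = (1,2,3,4,5,4,3,1).

Both lists are closed under taking sum-indecomposable patterns, and {1,21,231,312} ⊂ 𝒲₁ ⊂ 𝒲₀. Put

U = t+t²+t³ and X = 1+t²+t³.

The lists are chosen so that their generating polynomials are

UX = t+t²+2t³+2t⁴+2t⁵+t⁶,

UX² = t+t²+3t³+4t⁴+5t⁵+5t⁶+4t⁷+3t⁸+t⁹.

Fix η ∈ {±1}, and put η₀ = η and η₁ = η₂ = η₃ = 1. Define 𝒢_η by the following rules.

**(G1)** Every component of a private cell is a node or has length less than s.

**(G2)** If two nodes of a line have overlapping spans, then one follows the other, along an edge of the graph. The span of a node contains at most two points of the other private cell, and at most one if the node is initial or final. No point of the line comes before an initial node or after a final node.

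**(G3)** The points of each shared component are consecutive in both of its lines. If the component lies in the span of a node, it lies between that node's second and third points. It must then belong to the input or output cell according as the node is an input or an output. We say that the node *holds* the component. By (G2), there is at most one holder in each line.

**(G4)** If v follows u, then σ(v) = σ(u)x(u). Initial nodes have σ = 1. Final nodes of ℓᵢ have σx = ηᵢ.

**(G5)** A shared component with no holder belongs to 𝒲₀. One with exactly one holder belongs to 𝒲₁. The components held by both of two nodes u and v satisfy the following:

- if the colours differ, they all belong to {1,21,231};
- if the colours agree and x(u) ≠ x(v), they all belong to {1,21};
- if the colours agree and x(u) = x(v), they all belong to {1,21,231} or all belong to {1,21,312}.

These rules survive the deletion of a point. Deletion creates no new node, and the loss of a holder only relaxes (G5). Every violation is witnessed by boundedly many points. For oversized components, this is because a sum-indecomposable permutation contains sum-indecomposable patterns of every smaller positive length. Thus 𝒢_η has a computable finite gridded basis.

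### 7.3 Exact enumeration

**Proposition 10.** The generating function of 𝒢_η is

$$G_\eta(t)=A(t)+\frac{\eta}{16E^4}\,\Lambda\!\left(4t^{2s}\Delta E\right),$$

where A is D-finite and independent of η, and

$$E=\frac{1+U}{1-U},\qquad \Delta=\frac1{1-U}-\frac1{1-t-t^2}.$$

*Proof.* Forget the signs of the nodes, and replace each shared component by a *token* that records only its cell. Each line becomes a word over a finite alphabet. In this word, a private point records its cell, the shape or vertex of its component, and its rank in that component.

Rules (G1)–(G3) define a regular language for each line, since at most two private components are open at any position. The four words are related only by having equal numbers of tokens in each shared cell. Fix such a quadruple, and sum over the forgotten data.

*The signs σ.* The relation "follows" divides the nodes into chains. A chain with neither an initial nor a final node admits two assignments of σ. A chain with exactly one of them admits one. A chain with both is called *complete*, and admits

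$$\tfrac12\Bigl(1+\eta_i\prod_u x(u)\Bigr)\tag{2}$$

assignments. By (G2), the spans of a complete chain cover its line, and that line has no other private points.

*The shapes of the tokens.* A token with no holder contributes UX², and one with a single holder contributes UX. Suppose j ≥ 1 tokens are held by both u and v. If the colours differ, they contribute Uʲ. If the colours agree, they contribute (t+t²)ʲ or 2Uʲ−(t+t²)ʲ, according to the signs. In both cases this equals

$$U^j+x(u)x(v)\bigl(U^j-(t+t^2)^j\bigr).\tag{3}$$

*The signs x.* Expand the product of all the factors (2) and (3). Call a line or a pair *active* when its second term is chosen. Summing over x kills a term unless every node of an active line lies in an odd number of active pairs, and every other node lies in an even number. A surviving term gains a factor 2 per node.

The nodes of one line hold disjoint intervals of the tokens of a cell, and each node uses only one cell. So the graph of pairs that share a token is a forest. If no line is active, all degrees are even, and hence no pair is active.

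*Terms with no active line.* Here a token has weight U, multiplied by X for each line in which it has no holder. The weights therefore factor over the four lines.

Give a line word the following factors:

- t for each private point;
- 2 for each node and for each chain;
- 1/2 for each initial or final node;
- X for each token not held in that line.

A finite automaton computes these weights. So line i has a rational series Aᵢ(t,y,y′), where y and y′ mark its input and output tokens. The total of these terms is

$$A(t)=\sum_{m_0,\dots,m_3\ge0}U^{m_0+\dots+m_3}\prod_{i=0}^{3}[y^{m_{i-1}}(y')^{m_i}]A_i .$$

This is obtained from a rational series by taking diagonals and then substituting U(t). Both operations preserve D-finiteness [Li].

*Terms with an active line.* Every node of an active line lies in an active pair. Suppose a node v of an adjacent line formed active pairs with two of its nodes u < u′. Let u″ ≤ u′ be the next node after u that uses the same shared cell. If u″ < u′, all its tokens lie between tokens held by v, so its active partner is v. In either case, u and u″ both have the colour of v. This contradicts the requirement that consecutive colours differ.

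So every partner v lies in exactly one active pair, and its line is active too. It follows that all four lines are active. In each shared cell, the active pairs form a perfect matching that preserves order and colour. The four chains therefore form a solution. Conversely, each solution determines the private points and the active pairs.

It remains to place the tokens. Consider a cell with m matched pairs (u_a,v_a). Each pair holds at least one token, and by (3) contributes Δ in total. Between consecutive pairs, there may be tokens held by (u_a,v_{a+1}) or by (u_{a+1},v_a), but not tokens of both kinds. These contribute 1+2U/(1−U) = E. The cell contributes Δ^m E^{m−1}.

A solution with 2n nodes thus contributes (η/16)·2^{2n}t^{2sn}ΔⁿE^{n−4}. Summing over solutions proves the formula. ∎

### 7.4 Removing the grid

Components have bounded length. So decreasing subsequences in 𝒢_η have length at most some computable d ≥ 1, which we choose independent of η. Put k = d+11.

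Let p₁,…,p_k be a decreasing subsequence of a permutation. Consider the region above p₆ and to the right of p_{k−5}. The horizontal lines through p₁,…,p₅ and the vertical lines through p_{k−4},…,p_k divide it into a 6×6 grid.

Let 𝒞_η consist of the permutations with the following property: for every decreasing subsequence of length k, all other points lie in its grid and form a member of 𝒢_η. This property survives deletion, and each violation has a bounded witness. So 𝒞_η = Av(B_η) for a computable finite set B_η of classical patterns.

Every permutation with no decreasing subsequence of length k belongs to 𝒞_η. These permutations have a D-finite generating function J_k, by Gessel's theorem [Ge].

Every other member consists of p₁,…,p_k together with a member of 𝒢_η. A grid point lies northeast of p₆,…,p_{k−5}, so a decreasing subsequence through it has length at most d+10 < k. The subsequence p₁,…,p_k is therefore unique, and every member of 𝒢_η occurs exactly once. The generating function of 𝒞_η is

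$$J_k(t)+t^kA(t)+\frac{\eta\,t^k}{16E^4}\,\Lambda\!\left(4t^{2s}\Delta E\right).$$

If M does not halt, the last term vanishes. The two series are then equal and D-finite.

If M halts, the last term is nonzero, so the two series differ. Put R = 4t^{2s}ΔE, a nonconstant rational function. If either series were D-algebraic, then Λ(R) would be too, and the chain rule would make Λ D-algebraic. This contradicts Lemma 9, and proves Theorem 3. ∎
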